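\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\DeclareMathAlphabet{\mathbbb}{U}{bbold}{m}{n}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{cond}[defi]{Condition}
\newtheorem{cons}[defi]{Construction}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand\Prism{\mathbbb{\Delta}}
\newcommand\ct{\mathbin{\widehat\otimes}}
\newcommand\LL{\widehat{\mathbb L}}
\newcommand\ov[1]{\overline{#1}}
\newcommand\dif{\mathrm d}
\newcommand\calE{\mathcal E}
\newcommand\calC{\mathcal C}
\newcommand\Ob{\overline{\mathcal O}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\gr{gr}
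\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\DR{DR}
\DeclareMathOperator\Vect{Vect}
\DeclareMathOperator\MIC{MIC}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\cofib{cofib}
\DeclareMathOperator\dHodge{dHodge}

\title{De Rham realization of Hodge--Tate prismatic crystals of quasi-l.c.i algebras via the Artin--Hasse exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A,I)$ be a bounded prism and $R$ a quasi-l.c.i algebra over $A/I$. Qu and Yu identified integral and rational Hodge--Tate crystals on $(R/A)_\Prism$ with topologically nilpotent integrable connections on a reduced prismatic envelope, and computed their cohomology by de Rham complexes. We give a short proof of their theorem, including its monoidal, filtered and $\mathbb E_\infty$ refinements. The divided powers on which it rests are written down as the coefficients of an Artin--Hasse exponential, and their properties are read off from one $p$-torsion-free example. Neither prismatization nor deformation theory is needed.
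\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Fix a prime $p$. A crystal on the prismatic site of Bhatt--Scholze \cite{BS} has a value on every prism, and to compute with it one wants a description over a single ring. For Hodge--Tate crystals on a smooth algebra with a $\delta$-lift, Tian \cite{Ti} found such a description by Higgs modules. Bhatt--Lurie \cite[Corollary 6.6]{BL2} obtained it from the Hodge--Tate stack. Descriptions on prismatic envelopes are due to Ogus \cite{Og} over crystalline prisms, and to Tsuji \cite{Ts} and Liu \cite{Liu} over $q$-prisms. Qu--Yu \cite{QY} proved the Hodge--Tate case over every bounded prism, with hypotheses only on flatness and cotangent complexes.

The main difficulty is to show that the self-product of the envelope becomes a divided power algebra modulo $I$. In the generality of \cite{QY} there are no coordinates or regular sequences to compute with. Qu and Yu extend the Hodge--Tate gerbe to algebras of infinite type, using derived deformation theory and flat cohomology. They then compare the cohomology of the gerbe with prismatic cohomology, and take a left Kan extension over animated $\delta$-rings \cite[\S4.2]{QY}. A theory of split PD cosimplicial rings turns the result into a statement about connections \cite[\S4.1]{QY}.

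We use a formula instead. Suppose that $I=(\xi)$, and let $f,g$ be two maps of prisms which agree modulo $\xi$. For $x=g(s)-f(s)$ and $y=x/\xi$, consider
\[
E(y;t)=\exp\Bigl(\sum_{k\ge0}\phi^k(y)\,t^{p^k}/p^k\Bigr).
\]
This series has integral coefficients in every $\delta$-ring. For $k\ge1$, the element $\phi^k(\xi)\phi^k(y)=\phi^k(x)$ vanishes modulo $\xi$, while $\phi^k(\xi)$ becomes $p$ times a unit. So in the universal case, which has no $p$-torsion, $E(y;t)$ reduces to $\exp(yt)$. Its coefficients are the divided powers we need. The identity $E(y+y';t)=E(y;t)E(y';t)$ is the cocycle condition, and it determines the whole \v Cech nerve.

\subsection{Main results}

All prisms are bounded, and $\ov T$ denotes the quotient of a prism $T$ by its ideal. Fix a prism $(A,I)$. We use two conditions.

\begin{cond}[On a prism $T$ and a $\ov T$-algebra $R$]\label{cond:R}
$R$ is $p$-adically complete with bounded $p^\infty$-torsion, and $\LL_{R/\ov T}[-1]$ is a $p$-completely flat $R$-module.
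\end{cond}

\begin{cond}[On a prism $S$ over $A$]\label{cond:S}
$A\to S$ is $(p,I)$-completely flat, and $\widehat\Omega_{\ov S/\ov A}:=\LL_{\ov S/\ov A}$ is a $p$-completely flat $\ov S$-module.
\end{cond}

In \cite{QY} the flatness is imposed on $\LL_{S/A}$, which implies Condition \ref{cond:S} by base change. For an $\ov S$-algebra $R$, put
\[
N=\LL_{R/\ov S}[-1]\{-1\},\qquad \Omega=R\ct_{\ov S}\widehat\Omega_{\ov S/\ov A}\{-1\}.
\]
Let $c\colon N\to\Omega$ be the conormal map. Its cofibre is $\LL_{R/\ov A}\{-1\}$.

\begin{theo}[{Qu--Yu \cite[Theorem 1.12]{QY}}]\label{theo:main}
Suppose that $S/A$ satisfies Condition \ref{cond:S} and that $(S,R)$ satisfies Condition \ref{cond:R}.
\begin{enumerate}
\item $D=\Prism_{R/S}$ lies in degree $0$ and is a bounded prism over $S$. There is an $R$-linear derivation $\dif\colon\ov D\to\ov D\ct_R\Omega$ with $\dif\wedge\dif=0$. It maps $\Fil_m\ov D$ into $\Fil_{m-1}\ov D\ct_R\Omega$, and its $k$-th iterate acts on $\gr_*\ov D=\Gamma^*N$ by
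\[
\gamma_r(x)\longmapsto\gamma_{r-k}(x)\otimes\gamma_k(c(x)).
\]
\item Evaluation at $D$ gives symmetric monoidal equivalences
\begin{align*}
\Vect\bigl((R/A)_\Prism,\Ob\bigr)&\cong\MIC^{\rm tn}(\ov D,\dif),\\
\Vect\bigl((R/A)_\Prism,\Ob[\tfrac1p]\bigr)&\cong\MIC^{\rm tn}(\ov D[\tfrac1p],\dif).
\end{align*}
\item In both cases, writing $(M,\nabla)$ for the image of $\calE$, there is an isomorphism
\[
R\Gamma\bigl((R/A)_\Prism,\calE\bigr)\cong\DR(M,\nabla)
\]
of lax symmetric monoidal functors of $\calE$.
\item For $\calE=\Ob$, the composite $\ov\Prism_{R/A}\to R\Gamma((R/A)_\Prism,\Ob)\cong\DR(\ov D,\dif)$ underlies a strict isomorphism of filtered complete $\mathbb E_\infty$-$R$-algebras. Its associated graded is the Koszul isomorphism of Construction \ref{cons:koszul},
\[
\kappa_c^{-1}\colon\dHodge_{R/\ov A}\longrightarrow\DR(\dHodge_{R/\ov S},\gr_*\dif).
\]
\end{enumerate}
\end{theo}

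The map $S\to R$ need not be surjective, $I$ need not be principal, and $\Omega$ may have infinite rank.

Section \ref{sec:prelim} recalls standard material. The substantial results that we quote are the Hodge--Tate comparison, the universal property of $\Prism_{R/S}$, and flat descent (Theorems \ref{theo:inputs} and \ref{theo:descent}). They are also inputs of \cite{QY}, and we use no result proved in that paper. Section \ref{sec:proof} contains the proof, whose central step is Lemma \ref{lem:key}.

\begin{rmk}[Links with previous results]\mbox{}
\begin{enumerate}
\item The plan of passing from the \v Cech nerve to divided powers and then to connections comes from \cite{Ti,QY}. From \cite{QY} we also take the use of symmetric tensors for flat modules of infinite rank. For Higgs bundles as comodules, see \cite[\S6]{BL2}.
\item The vanishing of Frobenius modulo $\xi$ on elements such as $y$ is Tian's observation. It is proved by induction on $\delta$-polynomials in \cite{Ti} and \cite[\S4.2]{QY}. The latter also uses the universal oriented prism to compare two constructions of divided powers.
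\item The series $E$ is classical. Our use of it is an explicit form of one direction of the isomorphism $W[F]\cong\mathbb G_a^\sharp$ of Drinfeld \cite{Dr} and Bhatt--Lurie \cite[Lemma 3.4.11]{BL1}, which underlies the Hodge--Tate gerbe.
\item Our cohomology comparison is the classical linearization argument \cite{BO}, written on the \v Cech nerve. Prismatic versions of linearization appear in \cite{Og,Ts}.
\end{enumerate}
\end{rmk}

\section*{Notations and conventions}

We write $\{n\}$ for the twist by the $n$-th power of the ideal of a prism. Arrows in $(R/A)_\Prism$ go in the direction of ring maps, and the topology is the flat one. Any sufficiently large bound on cardinalities may be imposed on this site. A crystal over $\Ob$ or $\Ob[\frac1p]$ assigns to each $B$ a finite projective module over $\ov B$ or $\ov B[\frac1p]$, compatibly with base change.

A \emph{completely flat} module is a derived $p$-complete and $p$-completely flat one. Divided powers $\Gamma^n$, exterior powers $\wedge^n$ and infinite direct sums are derived and $p$-completed. An unadorned $\ct$ is taken over $R$. We put
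\[
\dHodge_{R/\ov T}=\bigoplus_{n\ge0}\wedge^n\bigl(\LL_{R/\ov T}\{-1\}\bigr)[-n].
\]
Filtrations are increasing, indexed by $m\ge0$, and exhaustive after $p$-completion. A \emph{strict} isomorphism is an isomorphism on each $\Fil_m$, or equivalently on $\gr_*$. The \emph{symbol} of an element of $\Fil_m$ is its class in $\gr_m$.

\section{Preliminaries on $p$-complete rings}\label{sec:prelim}

\subsection{Completely flat modules and Koszul complexes}

Let $R$ be $p$-complete with bounded $p^\infty$-torsion. A completely flat $R$-module $F$ is a classically complete module, $F/p^k$ is flat over $R/p^k$, and $F[p^k]=F\otimes_RR[p^k]$ \cite[Lemma 4.7]{BMS}. Tensor products, divided powers and exterior powers of such modules are completely flat, and reduce modulo $p^k$ to the classical constructions.

For a map $u\colon F\to F'$ of completely flat modules, let
\[
K(u)=\bigl[\Gamma^*F\to\Gamma^*F\ct F'\to\Gamma^*F\ct\wedge^2F'\to\cdots\bigr]
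\]
be the commutative differential graded algebra whose differential kills $F'$ and sends $\gamma_r(x)$ to $\gamma_{r-1}(x)\otimes u(x)$. We give $\Gamma^iF\ct\wedge^jF'$ weight $i+j$.

Fix a completely flat module $\Omega$ and put $H=\Gamma^*\Omega$. This is a complete Hopf algebra. Its counit $\epsilon$ is the projection to $\Gamma^0$, and its coproduct is $\Delta\gamma_n(\omega)=\sum_{i+j=n}\gamma_i(\omega)\otimes\gamma_j(\omega)$.

Let $C$ be a completely flat $R$-algebra and $M$ a finite projective module over $C$ or $C[\frac1p]$, with its natural topology. For completely flat $F$ we have $M\ct F=M\otimes_C(C\ct F)$, and this is functorial for continuous $R$-linear maps in $M$.

\begin{lemma}\label{lem:linear}\mbox{}
\begin{enumerate}
\item The map $\gamma_n(\omega)\mapsto\omega^{\otimes n}$ identifies $M\ct\Gamma^n\Omega$ with the symmetric tensors in $M\ct\Omega^{\ct n}$. The product of $H$ becomes the shuffle product, and $\Delta$ becomes deconcatenation. For $n=2$, the symmetric tensors are the kernel of $M\ct\Omega^{\ct2}\to M\ct\wedge^2\Omega$.
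\item The map $M\to M\ct K(\id_\Omega)$ is a quasi-isomorphism.
\item An element of $M\ct H$ or $M\ct H\ct H$ is determined by its homogeneous components.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M=C$ or $C[\frac1p]$. For (1) and (2), first take $M=C/p^k$. By Lazard's theorem, $\Omega/p^k$ is a filtered colimit of finite free modules, so we may assume it finite free. Then (1) is seen on a basis. The complex in (2) is a tensor product of copies of the complex for rank one, where $\gamma_r\mapsto\gamma_{r-1}$ is split surjective with kernel $\Gamma^0$. Now pass to the limit over $k$, noting that the transition maps on the terms of the complex are surjective, and invert $p$ if necessary.

Assertion (3) is clear for $M=C$. It survives inverting $p$, because one power of $p$ kills the $p^\infty$-torsion of every completely flat $R$-module.
\end{proof}

The next construction is needed to state Theorem \ref{theo:main}(4). It goes back to Quillen and Illusie \cite[I.4.3]{Il}, and we normalize it as in \cite[\S4.1]{QY}.

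\begin{cons}\label{cons:koszul}
There is an isomorphism of graded complete $\mathbb E_\infty$-$R$-algebras
\[
\kappa_u\colon K(u)\xrightarrow{\ \sim\ }\bigoplus_{n\ge0}\wedge^n(\cofib u)[-n],
\]
natural in $R$ and $u$. If $u$ is an inclusion $F\to F\oplus Q$ of finite free modules, then $K(u)=K(\id_F)\otimes\wedge^*Q[-*]$. We let $\kappa_u$ be the projection, which is a quasi-isomorphism by Lemma \ref{lem:linear}(2). These inclusions freely generate the $\infty$-category of arrows of connective $R$-modules under sifted colimits, so both functors and $\kappa$ extend to all such arrows. In each weight, the extension of $K$ has a finite filtration with pieces $\Gamma^iF\ct\wedge^jF'[-j]$. It therefore agrees with the complex $K(u)$ when $F$ and $F'$ are completely flat. For $F'=0$, the map $\kappa_u$ is the d\'ecalage isomorphism $\Gamma^nF\cong\wedge^n(F[1])[-n]$.
\end{cons}

\subsection{Prismatic cohomology}

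For a prism $T$ and a $\ov T$-algebra $R$, put $N_{R/T}=\LL_{R/\ov T}[-1]\{-1\}$. An element $x\in\ker(T\to R)$ has a conormal class $[x]\in H^{-1}(\LL_{R/\ov T})$, which conormal maps send to the differential of $x$.

\begin{theo}[Bhatt--Scholze, Bhatt--Lurie]\label{theo:inputs}
Let $T$ be a prism and $R$ a $p$-complete $\ov T$-algebra with bounded $p^\infty$-torsion. The following hold functorially in $(T,R)$.
\begin{enumerate}
\item $\ov\Prism_{R/T}$ is a filtered complete $\mathbb E_\infty$-$R$-algebra, and $\gr_*\ov\Prism_{R/T}=\dHodge_{R/\ov T}$.
\item Under Condition \ref{cond:R}, $\Prism_{R/T}$ is a bounded prism in degree $0$. The comparison map $\Prism_{R/T}\to R\Gamma((R/T)_\Prism,\mathcal O)$ identifies it with the initial object of $(R/T)_\Prism$.
\item Suppose also that the ideal of $T$ is generated by $\xi$. For $x\in\ker(T\to R)$, the image of $x/\xi$ in $\ov\Prism_{R/T}$ lies in $\Fil_1$ and has symbol $[x]\otimes\xi^{-1}$.
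\end{enumerate}
\end{theo}

For (1), see \cite[Construction 7.6]{BS} and \cite[Remark 4.1.7]{BL1}. For (2), see \cite[Lemma 7.7]{BS} and \cite[Theorem 4.3.6, Remark 4.3.9]{BL1}. Part (3) spells out the identification $\Fil_1=\LL_{R/T}[-1]\{-1\}$ of \cite[Proposition 4.15]{BS} and \cite[\S3.2]{AL}. Indeed, that identification is defined by the maps $\LL_{R/T}\to\LL_{\ov B/B}=(\xi B/\xi^2B)[1]$ for $B\in(R/T)_\Prism$, and these send the class of $x$ to $x$. Signs are normalized as in \cite{QY}.

Under Condition \ref{cond:R}, d\'ecalage gives $\gr_*\ov\Prism_{R/T}=\Gamma^*N_{R/T}$. Hence $\Fil_m$, $\ov\Prism_{R/T}$ and $\ov\Prism_{R/T}/\Fil_m$ are completely flat $R$-modules. In particular $\Fil_m$ is a closed submodule, and $R=\Fil_0\to\ov\Prism_{R/T}$ is $p$-completely faithfully flat.

\begin{theo}[Flat descent]\label{theo:descent}
Let $C\to C'$ be a $p$-completely faithfully flat map of $p$-complete rings with bounded $p^\infty$-torsion. Finite projective modules over $C$, and over $C[\frac1p]$, satisfy effective descent along the completed \v Cech nerve of $C\to C'$. Their augmented \v Cech complexes are exact.
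\end{theo}

The integral case is ordinary descent modulo each $p^k$. The rational case is due to Drinfeld and Mathew \cite[Theorem 7.8]{Ma}.

From now on $A,S,R$ are as in Theorem \ref{theo:main}. Put $S(-1)=A$ and $S(n)=S^{\ct_A(n+1)}$. These are prisms by \cite[Lemma 3.7]{BS}. Denote the coprojections by $q_0,\dots,q_n\colon S\to S(n)$, and put $N(n)=N_{R/S(n)}$. Let
\[
\iota\colon S(n-1)\to S(n),\qquad\mu\colon S(n)\to S(n-1)
\]
be the inclusion of the first $n$ factors and, for $n\ge1$, the multiplication of the last two.

The transitivity triangle of $\ov{S(n-1)}\to\ov{S(n)}\to R$ gives a conormal map $c_n\colon N(n)\to\Omega$ with cofibre $\LL_{R/\ov{S(n-1)}}\{-1\}$. It differentiates in the last factor, and $c_0=c$. For $n\ge1$ the triangle is split by $\mu$, so
\begin{equation}\label{eq:split}
(\mu,c_n)\colon N(n)\xrightarrow{\ \sim\ }N(n-1)\oplus\Omega.
\end{equation}
Thus each $(S(n),R)$ with $n\ge0$ satisfies Condition \ref{cond:R}. Put $D(n)=\Prism_{R/S(n)}$. We keep the names $q_i,\iota,\mu$ for the induced maps.

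\begin{lemma}\label{lem:cech}
In both the integral and the rational case, evaluation on $D(\bullet)$ is a symmetric monoidal equivalence from crystals to finite projective descent data, and $R\Gamma((R/A)_\Prism,\calE)=\Tot\calE(D(\bullet))$.
\end{lemma}

\begin{proof}
Let $B\in(R/A)_\Prism$. Call a map $S\to B$ of prisms over $A$ a \emph{lift} if it reduces to $\ov S\to R\to\ov B$. By Theorem \ref{theo:inputs}(2), a map $D(n)\to B$ is the same as $n+1$ lifts. So $D(\bullet)$ is the \v Cech nerve of $D$.

The pair $(B\ct_AS,\ov B)$ satisfies Condition \ref{cond:R}, since its shifted cotangent complex is $\ov B\ct_{\ov S}\widehat\Omega_{\ov S/\ov A}$. Hence $\Prism_{\ov B/B\ct_AS}$ is a flat cover of $B$, and it receives a lift. Therefore $D$ covers the final object of the topos, and Theorem \ref{theo:descent} gives both assertions.
\end{proof}

\section{De Rham realization of Hodge--Tate prismatic crystals}\label{sec:proof}

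\subsection{Coactions and connections}

Let $C$ and $M$ be as in Lemma \ref{lem:linear}. A continuous $R$-linear map $\sigma\colon M\to M\ct H$ is a \emph{coaction} if
\[
(1\otimes\epsilon)\sigma=\id,\qquad(\sigma\otimes1)\sigma=(1\otimes\Delta)\sigma.
\]
A continuous $R$-linear map $\nabla\colon M\to M\ct\Omega$ has iterates $\nabla^n\colon M\to M\ct\Omega^{\ct n}$. It is \emph{integrable} if $\nabla\wedge\nabla=0$. In that case $\DR(M,\nabla)$ denotes the complex $M\ct\wedge^\bullet\Omega$ with differential $m\otimes\omega\mapsto\nabla(m)\wedge\omega$.

By Lemma \ref{lem:linear}(1), integrability says that $\nabla^2$ is symmetric. Each $\nabla^n$ is then invariant under all adjacent transpositions, so it takes values in $M\ct\Gamma^n\Omega$.

\begin{defi}
An integrable $\nabla$ is \emph{topologically nilpotent} if $\sum_n\nabla^n(m)$ lies in $M\ct H$ for every $m$. Given an integrable $R$-linear derivation $\dif\colon C\to C\ct\Omega$, we call $\nabla$ a \emph{connection} if $\nabla(am)=a\nabla(m)+m\otimes\dif a$. Finite projective modules with a topologically nilpotent integrable connection form the categories $\MIC^{\rm tn}(C,\dif)$ and $\MIC^{\rm tn}(C[\frac1p],\dif)$.
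\end{defi}

\begin{prop}\label{prop:coaction}
Let $\rho\colon C\to C\ct H$ be a ring map which is a coaction, and let $\dif$ be its component of degree one. Then $\dif$ is an integrable derivation and $\rho=\sum_n\dif^n$. Taking the component of degree one is a bijection from $\rho$-semilinear coactions on $M$ to topologically nilpotent integrable connections on $M$. It respects morphisms and tensor products.
\end{prop}

\begin{proof}
A semilinear map $\sigma=\sum_n\sigma_n\colon M\to M\ct H$ is automatically continuous, as $M$ is finitely generated. By Lemma \ref{lem:linear}(1) and (3), it is a coaction exactly when
\[
\sigma_0=\id,\qquad(\sigma_i\otimes1)\sigma_j=\sigma_{i+j}\quad(i,j\ge0).
\]
This says that $\sigma_n=\nabla^n$ for all $n$, where $\nabla=\sigma_1$. In that case $\nabla$ is integrable, because $\sigma_2$ is symmetric, and it is topologically nilpotent. The degree one part of $\sigma(am)=\rho(a)\sigma(m)$ is the Leibniz rule. All this applies in particular to $\sigma=\rho$.

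Conversely, let $\nabla$ be a topologically nilpotent integrable connection. Iterating the Leibniz rule gives
\[
\nabla^n(am)=\sum_{i+j=n}\dif^i(a)\cdot\nabla^j(m),
\]
where the dot is the shuffle product. So $\sigma=\sum_n\nabla^n$ is semilinear, and it is a coaction by the criterion above.

A linear map commutes with $\nabla$ if and only if it commutes with all its iterates. Finally, the degree one part of $\sigma\otimes\sigma'$ is $\nabla\otimes1+1\otimes\nabla'$.
\end{proof}

\subsection{Prismatic envelopes and divided powers}

Let $P=\mathbb Z_{(p)}\{y\}$ be the free $\delta$-ring on one generator, and define
\[
E(y;t)=\sum_{n\ge0}e_n(y)t^n=\exp\Bigl(\sum_{k\ge0}\phi^k(y)\,t^{p^k}/p^k\Bigr)\in P[\tfrac1p][[t]].
\]
We recall Dwork's proof that $e_n\in P$. We have
\[
\sum_n\phi(e_n)t^{pn}=E(y;t)^p\exp(-pyt),\qquad\exp(-pyt)\in1+ptP[[t]].
\]
Suppose that $h=\sum_{i<n}e_it^i$ lies in $P[t]$. Then $h^p\equiv\sum_{i<n}\phi(e_i)t^{pi}$ modulo $p$, and comparing coefficients of $t^n$ gives $pe_n\in pP$.

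By specialization, $e_n(y)$ is defined for every element $y$ of a $\delta$-ring over $\mathbb Z_{(p)}$, and it commutes with $\delta$-maps. We have
\begin{equation}\label{eq:add}
E(0;t)=1,\qquad E(y+y';t)=E(y;t)E(y';t),
\end{equation}
since these identities hold in the free $\delta$-ring on two generators.

\begin{lemma}\label{lem:key}
Let $B$ be a prism over $A$, and let $x\in B$ generate a $\delta$-ideal contained in $IB$. Let $\lambda\in I^{-1}$ and put $y=\lambda x\in B$.
\begin{enumerate}
\item For all $m,n\ge0$ and $b\in B$, the following hold in $\ov B$:
\[
e_m(y)e_n(y)=\binom{m+n}{n}e_{m+n}(y),\qquad e_n(by)=b^ne_n(y).
\]
\item Suppose that $B=\Prism_{R/T}$, where $T$ is a prism over $A$ and $(T,R)$ satisfies Condition \ref{cond:R}. Suppose also that $x$ comes from a $\delta$-ideal of $T$ contained in $\ker(T\to R)$. Then $e_n(y)\in\Fil_n\ov B$, and its symbol is $\gamma_n([x]\otimes\lambda)$.
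\end{enumerate}
\end{lemma}

\begin{proof}
Choose a faithfully flat map of prisms $A\to A'$ with $IA'$ principal \cite[Lemmas 3.1 and 3.7]{BS}. The ring $\ov B$ injects into its completed base change to $\ov{A'}$. In (2) the same holds for each $\ov B/\Fil_m$, and the filtration commutes with this base change by Theorem \ref{theo:inputs}(1). So we may assume that $I=(\xi)$. Replacing $x$ by $(\lambda\xi)x$, we may also assume that $\lambda=\xi^{-1}$.

\emph{Reduction to one example.} Let $A_0=\mathbb Z_p\{\xi,\delta(\xi)^{-1}\}^\wedge$ be the universal oriented prism \cite[Example 3.4]{BS}. Put
\[
U=A_0\{b\}^\wedge,\qquad T_0=U\{x\}^\wedge,\qquad R_0=\ov U,
\]
and let $T_0\to R_0$ kill all $\delta^k(x)$, $k\ge0$. The ring $R_0$ is $p$-torsion-free, and $\ov{T_0}$ is the completed polynomial ring over $R_0$ on the $\delta^k(x)$. Hence $(T_0,R_0)$ satisfies Condition \ref{cond:R}. Put $B_0=\Prism_{R_0/T_0}$.

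In (1), the elements $\xi,b,x$ make $B$ an object of $(R_0/T_0)_\Prism$. So there is a $\delta$-map $B_0\to B$ taking $x/\xi$ to $y$. In (2), with $b=0$, this map is induced by a map of pairs $(T_0,R_0)\to(T,R)$, so it respects filtrations and the Hodge--Tate comparison. It therefore suffices to treat $B_0$. There $\ov{B_0}$, $\ov{B_0}/\Fil_n$ and $\gr_n\ov{B_0}$ are completely flat over $R_0$, hence $p$-torsion-free.

\emph{The example.} The identity $\phi^k(\xi)=\phi^{k-1}(\xi)^p+p\,\phi^{k-1}(\delta(\xi))$ shows by induction that $\phi^k(\xi)$ is $p$ times a unit in $\ov{B_0}$ for $k\ge1$. On the other hand,
\[
\phi^k(\xi)\phi^k(y)=\phi^k(x)\in\xi B_0,
\]
because $\phi^k(x)$ belongs to the $\delta$-ideal generated by $x$. Thus $\phi^k(y)$ and $\phi^k(by)$ vanish in $\ov{B_0}$ for all $k\ge1$. The definition of $E$ now gives
\[
e_n(y)=y^n/n!,\qquad e_n(by)=b^ny^n/n!\qquad\text{in }\ov{B_0}[\tfrac1p].
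\]
This proves (1). By Theorem \ref{theo:inputs}(3), the element $n!\,e_n(y)=y^n$ lies in $\Fil_n$ and has symbol $n!\,\gamma_n([x]\otimes\xi^{-1})$. Cancelling $n!$ in $\ov{B_0}/\Fil_n$ and then in $\gr_n\ov{B_0}$ proves (2).
\end{proof}

\begin{prop}\label{prop:tau}
Let $B\in(R/A)_\Prism$ and let $f,g\colon S\to B$ be lifts. There is a unique $R$-algebra map $\tau(f,g)\colon H\to\ov B$ such that
\[
\gamma_n(\dif s\otimes\lambda)\longmapsto e_n\bigl(\lambda(g(s)-f(s))\bigr)\qquad(s\in S,\ \lambda\in I^{-1}).
\]
It is natural in $B$. For a third lift $h$, we have
\begin{equation}\label{eq:cocycle}
\tau(f,f)=\epsilon,\qquad\tau(f,h)=\bigl(\tau(f,g)\cdot\tau(g,h)\bigr)\circ\Delta.
\end{equation}
\end{prop}

\begin{proof}
For an $R$-algebra $C$, let $\Exp(C)$ be the set of series $\sum a_nt^n\in C[[t]]$ with $a_0=1$ and $a_ma_n=\binom{m+n}{n}a_{m+n}$. It is a $C$-module, in which addition is multiplication of series and $b$ acts by $t\mapsto bt$. By the defining property of divided power algebras \cite[Appendix A]{BO}, algebra maps $H\to\ov B/p^k$ correspond to linear maps $\Omega/p^k\to\Exp(\ov B/p^k)$. Taking the limit over $k$, algebra maps $H\to\ov B$ correspond to $A$-derivations
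\[
S\longrightarrow\operatorname{Hom}_A\bigl(I^{-1},\Exp(\ov B)\bigr).
\]

Put $x_s=g(s)-f(s)$. This element comes from the $\delta$-ideal $\ker(\mu\colon S(1)\to S)$, which $(f,g)$ maps into $IB$. By Lemma \ref{lem:key}(1) and \eqref{eq:add}, the series $E(\lambda x_s;t)$ reduces to an element of $\Exp(\ov B)$ which is $A$-bilinear in $(s,\lambda)$. The same two facts, applied to
\[
x_{ss'}=g(s)\,x_{s'}+f(s')\,x_s,
\]
give the Leibniz rule, since $f$ and $g$ both reduce to $S\to R\to\ov B$. This defines $\tau(f,g)$. Naturality is clear, and \eqref{eq:cocycle} follows from \eqref{eq:add}.
\end{proof}

We filter $H$ by $\Fil_mH=\bigoplus_{r\le m}\Gamma^r\Omega$, and give tensor products the product filtration.

\begin{theo}\label{theo:PD}
For $n\ge1$, the map
\[
\iota\otimes\tau(q_{n-1},q_n)\colon\ov{D(n-1)}\ct H\longrightarrow\ov{D(n)}
\]
is a strict isomorphism. Its associated graded is $\Gamma^*$ of the inverse of \eqref{eq:split}.
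\end{theo}

\begin{proof}
For $s\in S$, the element $x=q_n(s)-q_{n-1}(s)$ lies in the $\delta$-ideal $\ker\mu$ of $S(n)$, which maps to zero in $R$. Under \eqref{eq:split}, the class $[x]\otimes\lambda$ corresponds to $(0,\dif s\otimes\lambda)$. By Lemma \ref{lem:key}(2), the image of $\gamma_r(\dif s\otimes\lambda)$ therefore lies in $\Fil_r$ and has symbol $\gamma_r(0,\dif s\otimes\lambda)$.

Products of such elements of total degree $m$ span a dense submodule of $\Gamma^m\Omega$. Hence our map is filtered, and its associated graded is the canonical isomorphism $\Gamma^*N(n-1)\ct\Gamma^*\Omega\to\Gamma^*(N(n-1)\oplus\Omega)$.
\end{proof}

\subsection{De Rham realization}

Let $\calE$ be an integral or rational crystal, and put $M(n)=\calE(D(n))$. Theorem \ref{theo:PD} and the crystal property along $\iota$ identify $M(n+1)$ with $M(n)\ct H$. Let $j\colon S(n)\to S(n+1)$ be the coface which fixes $q_0,\dots,q_{n-1}$ and takes $q_n$ to $q_{n+1}$. It induces a map
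\[
\rho^{(n)}\colon M(n)\longrightarrow M(n+1)=M(n)\ct H.
\]
Let $\nabla^{(n)}\colon M(n)\to M(n)\ct\Omega$ be its component of degree one. One may think of $\nabla^{(n)}$ as differentiation in the last factor.

\begin{lemma}\label{lem:last}\mbox{}
\begin{enumerate}
\item The maps $\rho^{(n)}$ commute with the cosimplicial operators acting on $S(n-1)$ in $S(n)=S(n-1)\ct_AS$, including the augmentation $S(-1)\to S(0)$.
\item For $n\ge1$, we have $\rho^{(n)}=1\otimes\Delta$ on $M(n)=M(n-1)\ct H$. Hence
\[
\DR(M(n),\nabla^{(n)})=M(n-1)\ct K(\id_\Omega).
\]
\item For $\calE=\Ob$, the map $\rho^{(n)}$ is filtered. Its associated graded is $\Gamma^*$ of $(\id,c_n)\colon N(n)\to N(n)\oplus\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let the operators act also on $S(n+1)=S(n-1)\ct_AS\ct_AS$. They commute with $\iota$ and $j$ and preserve the last two coprojections, so the claim follows from the naturality of $\tau$. For (2), the map $j$ agrees with $\iota$ on $D(n-1)$ and takes $\tau(q_{n-1},q_n)$ to $\tau(q_{n-1},q_{n+1})$. Now apply \eqref{eq:cocycle}. Assertion (3) follows from Theorem \ref{theo:PD}, because $\mu j=\id$ and $c_{n+1}j=c_n$.
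\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\emph{Parts (1) and (2).} The assertion that $D$ is a prism is Theorem \ref{theo:inputs}(2). By Theorem \ref{theo:PD}, we have $\ov{D(1)}=\ov D\ct H$ and $\ov{D(2)}=\ov D\ct H\ct H$. Write $\rho$ for $q_1\colon\ov D\to\ov D\ct H$.

The coface $p_{ab}=(q_a,q_b)\colon\ov{D(1)}\to\ov{D(2)}$ restricts to $q_a$ on $\ov D$ and to $\tau(q_a,q_b)$ on $H$. So \eqref{eq:cocycle} gives
\begin{equation}\label{eq:faces}
p_{01}(z)=z\otimes1,\qquad p_{12}=\rho\otimes1,\qquad p_{02}=1\otimes\Delta,\qquad\mu=1\otimes\epsilon,
\end{equation}
where $\mu\colon\ov{D(1)}\to\ov D$ is the codegeneracy. Since $\mu q_1=\id$ and $p_{12}q_1=p_{02}q_1$, the ring map $\rho$ is a coaction. Let $\dif$ be the derivation attached to it by Proposition \ref{prop:coaction}. Then $\rho=\sum_k\dif^k$, and Lemma \ref{lem:last}(3) with $n=0$ completes the proof of (1).

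Let $M$ be finite projective over $\ov D$ or $\ov D[\frac1p]$. A descent datum on $M$ is a linear map $\varepsilon\colon q_1^*M\to q_0^*M$ such that
\[
\mu^*\varepsilon=\id,\qquad p_{01}^*\varepsilon\circ p_{12}^*\varepsilon=p_{02}^*\varepsilon.
\]
Such a map is automatically invertible: pull the second identity back along the maps $(q_0,q_1,q_0)$ and $(q_1,q_0,q_1)$ from $D(2)$ to $D(1)$. Now a linear map $q_1^*M\to q_0^*M$ is the same as a $\rho$-semilinear map $\sigma\colon M\to M\ct H$. By \eqref{eq:faces}, the two identities say exactly that $\sigma$ is a coaction. Lemma \ref{lem:cech} and Proposition \ref{prop:coaction} therefore give (2). The connection attached to $\calE$ is $(M,\nabla)=(M(0),\nabla^{(0)})$.

\medskip
\emph{Part (3).} For $n\ge-1$, put $\calC^n=\DR(M(n+1),\nabla^{(n+1)})$. By Lemma \ref{lem:last}(1), this is an augmented cosimplicial complex with $\calC^{-1}=\DR(M,\nabla)$. Consider the maps
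\begin{equation}\label{eq:zigzag}
R\Gamma\bigl((R/A)_\Prism,\calE\bigr)=\Tot M(\bullet)\xrightarrow{\ \iota\ }\Tot\calC^\bullet\longleftarrow\DR(M,\nabla).
\end{equation}
Each $\iota\colon M(n)\to\calC^n$ is a quasi-isomorphism, by Lemmas \ref{lem:last}(2) and \ref{lem:linear}(2). Hence so is the left arrow.

In de Rham degree $i$, the augmented complex attached to $\calC^\bullet$ is
\[
0\to M(0)\ct\wedge^i\Omega\to M(1)\ct\wedge^i\Omega\to M(2)\ct\wedge^i\Omega\to\cdots.
\]
Its differential $\partial$ is the alternating sum of all cofaces except the last one. The cosimplicial identities give $\mu\partial-\partial\mu=(-1)^n$ on $M(n)\ct\wedge^i\Omega$, where $\mu=0$ on $M(0)$. So this complex is contractible. The double complex lies in the first quadrant, and therefore the right arrow of \eqref{eq:zigzag} is a quasi-isomorphism too.

The maps $\rho^{(n)}$ respect tensor products of crystals. So the wedge product makes $\calE\mapsto\calC^\bullet$ a lax symmetric monoidal functor to cosimplicial complexes, and both $\iota$ and the augmentation are monoidal transformations. Passing to the derived $\infty$-category and totalizing preserves this structure. This proves (3).

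\medskip
\emph{Part (4).} Take $\calE=\Ob$, and let $\Fil_m\calC^n$ have the term $\Fil_{m-i}\ov{D(n+1)}\ct\wedge^i\Omega$ in degree $i$. By Lemma \ref{lem:last}(3), $\calC^n$ is a filtered commutative differential graded algebra with $\gr_*\calC^n=K(c_{n+1})$. Totalizing in each filtration degree gives maps of filtered complete $\mathbb E_\infty$-$R$-algebras
\begin{equation}\label{eq:filtered}
\ov\Prism_{R/A}\longrightarrow\Tot\ov{D(\bullet)}\longrightarrow\Tot\calC^\bullet\longleftarrow\DR(\ov D,\dif),
\end{equation}
where the first is induced by $A\to S(\bullet)$.

Totalization of coconnective objects commutes with filtered colimits, and $p$-completion commutes with limits. So forgetting the filtration in the last two arrows recovers \eqref{eq:zigzag}. The first arrow becomes the comparison map $\ov\Prism_{R/A}\to R\Gamma((R/A)_\Prism,\Ob)$, since that map is natural in the base prism. The last arrow is a strict isomorphism, because the contracting homotopy above is filtered.

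Before totalization, the associated graded of the last two arrows is obtained by applying $K$ to
\[
\bigl(N(n)\to0\bigr)\longrightarrow\bigl(N(n+1)\xrightarrow{c_{n+1}}\Omega\bigr)\longleftarrow\bigl(N\xrightarrow{\,c\,}\Omega\bigr).
\]
This is the diagram of conormal maps attached to the reduction modulo $I$ of
\[
\bigl(S(n)\to S(n)\to R\bigr)\longrightarrow\bigl(S(n)\to S(n+1)\to R\bigr)\longleftarrow\bigl(A\to S\to R\bigr).
\]
Its cofibres are therefore the twists by $\{-1\}$ of $\LL_{R/\ov{S(n)}}=\LL_{R/\ov{S(n)}}\leftarrow\LL_{R/\ov A}$, functorially in $[n]$.

Put $Y=\Tot\dHodge_{R/\ov{S(\bullet)}}$, and let $a\colon\dHodge_{R/\ov A}\to Y$ be the natural map. By the naturality of $\kappa$ and of the Hodge--Tate comparison, the associated graded of \eqref{eq:filtered} is
\[
\dHodge_{R/\ov A}\xrightarrow{\ a\ }Y\xrightarrow{\ \id\ }Y\xleftarrow{\ a\circ\kappa_c\ }K(c).
\]
The last map is an isomorphism, so $a$ is one. Thus all three arrows of \eqref{eq:filtered} are strict isomorphisms. The resulting isomorphism $\ov\Prism_{R/A}\cong\DR(\ov D,\dif)$ has associated graded $(a\kappa_c)^{-1}a=\kappa_c^{-1}$.
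\end{proof}

\end{document}
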